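\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sktr}{\widetilde{\operatorname{tr}}}
\newcommand{\mingap}{\delta_{\min}^{(\alpha)}(N)}
\newcommand{\eps}{\varepsilon}
\newcommand{\cnj}{\overline}

\begin{document}

\title[Small gaps for quadratic irrationalities]
{A short proof of the small gap theorem for quadratic irrationalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending work of Blomer, Bourgain, Radziwi\l\l\ and Rudnick, Carmon showed
that for every positive quadratic irrationality $\alpha$, the smallest gap among
the first $N$ numbers $\alpha m^2+n^2$ is $O(N^{-1+\eps})$ infinitely often, and is
$O(N^{-1})$ for all $N$ when $\alpha$ is a rational multiple of a square in
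$\Q(\alpha)$. We give a short proof of both bounds, for all $N$, from a single
construction. Products over primes and estimates for cyclotomic factors are replaced by an
induction which starts from $x^4+x^2y^2+y^4=(x^2+xy+y^2)(x^2-xy+y^2)$.
\end{abstract}

\maketitle

\section{Introduction}

Blomer, Bourgain, Radziwi\l\l\ and Rudnick \cite{BBRR} asked how close together
two energy levels of a rectangular billiard can be. If the sides of the rectangle
are $\pi/\sqrt\alpha$ and $\pi$, there is one level $\alpha m^2+n^2$ for each pair of
positive integers $(m,n)$. List the levels as
$\lambda_1\le\lambda_2\le\cdots$,\footnote{For irrational $\alpha$ the levels are
distinct. We count them with multiplicity, so that rational $\alpha$ need not be
excluded.} and for $N\ge2$ put
$$\mingap=\min_{1\le i<N}(\lambda_{i+1}-\lambda_i).$$

For a quadratic irrationality $\alpha$, this gap is $\gg_\alpha N^{-1}$
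\cite[Proposition 2.1]{BBRR}. Nearly matching upper bounds were obtained in
\cite{BBRR} for a special family of such $\alpha$, and then for all of them by
Carmon \cite[Theorem 1.2]{Car}:

\begin{thm}\label{old thm}
Let $\alpha>0$ lie in a real quadratic field $K$. For each $\eps>0$, the bound
$\mingap\ll_{\alpha,\eps}N^{-1+\eps}$ holds for infinitely many $N$. When
$\alpha\in\Q_{>0}\cdot(K^\times)^2$, the bound $\mingap\ll_\alpha N^{-1}$ holds for
all $N$.
\end{thm}

The purpose of this note is to give a simpler proof of this theorem. We keep
Carmon's way of approximating $\alpha$, and replace the argument which factors the
approximants. The only result we use without proof is the solvability of Pell's
equation. Throughout, $K=\Q(\sqrt D)$ with $D>1$ square-free, and $\cnj\omega$ is
the conjugate of $\omega\in K$. In section \ref{main sect} we obtain Theorem
\ref{old thm} in the following form, in which both bounds hold for all $N$.

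\begin{thm}\label{main thm}
Let $0<\alpha\in K$ and $\eps>0$. Then $\mingap\ll_{\alpha,\eps}N^{-1+\eps}$ for all
$N\ge2$. If $\alpha\in\Q_{>0}\cdot(K^\times)^2$, then $\mingap\ll_\alpha N^{-1}$ for
all $N\ge2$.
\end{thm}

As in \cite[Section 3]{BBRR}, a small gap comes from a fraction $cd/(ab)$ which is
close to $\alpha$ and whose four factors are all small. We use this version of the
principle:

\begin{lem}\label{gap lem}
Let $\alpha>0$, and let $a,b,c,d$ be nonzero integers of absolute value at most
$B$. Then
$$\mingap\le8\,|\alpha ab-cd|\quad\text{for all } N\ge 9(\alpha+1)B^2/\sqrt\alpha.$$
\end{lem}

\begin{proof}
We may assume $|a|\ge|b|$ and $|c|\ge|d|$. Then $2a\pm b$ and $2c\pm d$ are nonzero,
and $|2a+b|\ne|2a-b|$. Hence
$$\alpha(2a+b)^2+(2c-d)^2\quad\text{and}\quad\alpha(2a-b)^2+(2c+d)^2$$
are the levels of two different pairs $(m,n)$. Their difference is
$8(\alpha ab-cd)$, and neither exceeds $T=9(\alpha+1)B^2$. There are at most
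$\sqrt{T/\alpha}\cdot\sqrt T\le N$ levels up to $T$, so both are among the first $N$.
\end{proof}

\section{Divisibility properties}

By a \emph{form} we mean a homogeneous polynomial in $\Z[x,y]$, and divisibility of
forms is taken in this ring. We call a pair of positive integers $(L,h)$
\emph{admissible} if $L\le2h$ and $x^L-y^L$ is divisible by a symmetric form of degree
$h$. For example, the form $x+y$ shows that $(2,1)$ is admissible. We shall also need
admissible pairs in which $L$ is odd and $L/(2h)$ is close to $1$.

\subsection{Divisibility properties of forms}

\begin{lem}\label{form lem}
The pair $(2h-1,h)$ is admissible for arbitrarily large $h$.
\end{lem}

\begin{proof}
For $h=2$, the symmetric form $F=x^2+xy+y^2$ has degree $h$, divides
$x^{2h-1}-y^{2h-1}$, and satisfies
\begin{equation}\label{doubling}
F(x^2,y^2)=F(x,y)F(x,-y).
\end{equation}
Given any form $F$ with these properties for some $h\ge2$, we construct one for $2h^2$.

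Put $L=2h-1$ and $M=L+2$. Modulo $F$ we have $y^L\equiv x^L$, so by \eqref{doubling},
$$F(x^M,y^M)\equiv F(x^Lx^2,x^Ly^2)=x^{Lh}F(x^2,y^2)\equiv0\pmod F.$$
Therefore
$$F^*(x,y)=\frac{F(x^M,y^M)}{F(x,y)}$$
is a symmetric form, of degree $(M-1)h=2h^2$. It divides $F(x^M,y^M)$, and hence
$x^{LM}-y^{LM}$, where $LM=2(2h^2)-1$. Since $M$ is odd, the identity
\eqref{doubling} passes from $F(x,y)$ to $F(x^M,y^M)$, and so to their quotient $F^*$.
\end{proof}

\subsection{Divisibility properties of twisted traces}

For $\omega\in\Z[\sqrt D]$, put
$$\sktr(\omega)=\frac{\omega-\cnj\omega}{\sqrt D}\in\Z.$$
Up to a factor of $D$, this is the \emph{twisted trace} of \cite{Car}.

\begin{lem}\label{trace lem}
Let $(L,h)$ be admissible, and let $\omega\in\Z[\sqrt D]$ satisfy
$|\cnj\omega|<1<|\omega|$. Then $\sktr(\omega^L)$ is a product of two nonzero
integers, each of size $O_{L,h}(|\omega|^h)$.
\end{lem}

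\begin{proof}
Write $x^L-y^L=FG$, with $F$ a symmetric form of degree $h$. Then $G$ is an
antisymmetric form of degree $L-h\le h$, and
$$0\ne\sktr(\omega^L)=F(\omega,\cnj\omega)\cdot\frac{G(\omega,\cnj\omega)}{\sqrt D}.$$
The numbers $F(\omega,\cnj\omega)$ and $G(\omega,\cnj\omega)$ lie in $\Z[\sqrt D]$.
Conjugation fixes the first and negates the second, so they lie in $\Z$ and
$\sqrt D\,\Z$ respectively. Both are $O(|\omega|^h)$, because $F$ and $G$ have degree
at most $h$.
\end{proof}

\section{Proof of Theorem \ref{main thm}}\label{main sect}

As $D$ is not a square, Pell's equation $u^2-Dv^2=1$ has a solution in positive
integers. Fix one and let $\zeta=u+v\sqrt D$, so that $\zeta>1$ and
$\cnj\zeta=\zeta^{-1}$.

\subsection{The construction}

Suppose that $(L,h)$ is admissible, and that
\begin{equation}\label{shape}
\alpha=\frac{s\beta^L}{t\gamma^2}
\end{equation}
for some positive integers $s,t$ and nonzero $\beta,\gamma\in\Z[\sqrt D]$. Implied
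constants may depend on these data and on $\zeta$. We claim that
\begin{equation}\label{bound}
\mingap\ll N^{-L/(2h)}\quad\text{for all }N\ge2.
\end{equation}

For a positive integer $j$, set
$$P_j=s\cdot\sktr\bigl((\beta\zeta^{2j})^L\bigr),\qquad
Q_j=t\cdot\sktr\bigl((\gamma\zeta^{Lj})^2\bigr).$$
By \eqref{shape}, the terms in $\zeta^{2Lj}$ cancel in $\alpha Q_j-P_j$, leaving
$$|\alpha Q_j-P_j|=\frac{|s\cnj\beta^{\,L}-\alpha t\cnj\gamma^{\,2}|}{\sqrt D}\,
\zeta^{-2Lj}\ll\zeta^{-2Lj}.$$

For large $j$, Lemma \ref{trace lem} applies to $\beta\zeta^{2j}$ with the pair
$(L,h)$, and to $\gamma\zeta^{Lj}$ with the pair $(2,1)$. It gives factorizations
$P_j=cd$ and $Q_j=ab$ into nonzero integers, with
$$|c|,|d|\ll\zeta^{2hj},\qquad|a|,|b|\ll\zeta^{Lj}\le\zeta^{2hj}.$$
By Lemma \ref{gap lem}, there is a constant $C>0$ such that, for all large $j$,
$$\mingap\ll\zeta^{-2Lj}\quad\text{whenever }N\ge C\zeta^{4hj}.$$
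Given a large $N$, take the largest $j$ with $C\zeta^{4hj}\le N$. Then
$\zeta^{4hj}\gg N$, so $\zeta^{-2Lj}\ll N^{-L/(2h)}$. The finitely many remaining $N$
are absorbed in the implied constant, and \eqref{bound} follows.

\subsection{The two choices of parameters}

Any positive $\alpha\in K$ equals $\beta/t$ for some nonzero $\beta\in\Z[\sqrt D]$ and
positive integer $t$. By Lemma \ref{form lem}, there is an admissible pair $(L,h)$ with
$L=2h-1$ and $1/(2h)\le\eps$. Then \eqref{shape} holds with $s=1$ and
$\gamma=\beta^{h-1}$, and \eqref{bound} gives
$$\mingap\ll N^{-1+1/(2h)}\le N^{-1+\eps}.$$

If $\alpha\in\Q_{>0}\cdot(K^\times)^2$, clearing denominators gives
$\alpha=s\beta^2/t$, which is \eqref{shape} with $L=2$ and $\gamma=1$. For the
admissible pair $(2,1)$, the bound \eqref{bound} reads $\mingap\ll N^{-1}$. This
completes the proof. \qed

\subsection{Comparison to previous results}

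Lemma \ref{gap lem} is a variant of the difference of squares argument in
\cite[Proposition 2.2 and Lemma 3.1]{BBRR}. The approximants $P_j/Q_j$ follow
\cite[Section 3]{Car}. In particular, Carmon introduced the idea of inserting a power
of $\alpha$ so that both numerator and denominator come from perfect powers, and he
observed that with twisted traces one of the two exponents may be $2$. Our case
$(L,h)=(2,1)$ is his construction for squares. His general construction would also
give the first bound for all $N$, by letting the power of $\zeta$ vary with $\eps$
fixed.

The difference lies in the factorization. Both \cite{BBRR} and \cite{Car} use the
divergence of $\sum_p1/p$ to find sets of odd primes for which $\prod(1-1/p)$ is close
to $1/2$. A divisor is then built by inclusion--exclusion, from strong divisibility
of Chebyshev values in \cite{BBRR} and as a cyclotomic factor in \cite{Car}, and its
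size is estimated from above and below. Earlier, Heath-Brown \cite[Theorem 3]{HB} had
combined the same divergence with cyclotomic factorization to approximate quadratic
irrationalities by fractions with smooth denominators. Here Lemma \ref{form lem} takes
the place of these tools. It involves no primes, M\"obius function or roots of unity,
and its two factors have degrees $h$ and $h-1$, as close as an odd exponent allows.
Moreover, Lemma \ref{gap lem} requires only upper bounds for the factors, and these
are read off from the degrees.

Although the proof does not need this, the forms of Lemma \ref{form lem} belong to a
known class. The $k$-th exponent $L=2^{2^k}-1$ is the product of the first $k$ Fermat
numbers $3,5,17,257,\dots$, and $F(x,1)$ is the inclusion--exclusion polynomial which
Bachman \cite{Bac} attaches to these pairwise coprime integers. For $k\le5$ they are
all prime, and $F(x,1)$ is the $L$-th cyclotomic polynomial. These first few exponents
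occur in the work of Pollack and Thompson \cite{PT} on the degrees of divisors of
$x^L-1$, and the primes $3,5,17,257$ serve as a numerical example in
\cite[Section 5]{BBRR}. The identity \eqref{doubling} lets that example continue
indefinitely, whether or not the Fermat numbers are prime.

\end{document}
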